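\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\MSAT}{\textup{MAX-CNF-SAT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\dtc}{\operatorname{detect}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\rd}[2]{\lfloor #1\rfloor_{#2}}

\title{Tight Approximability of MAX-CNF-SAT\\ Parameterized by Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how quickly \MSAT\ can be approximated when the incidence graph has clique-width $k$. Dell, Kim, Lampis, Mitsou, and M\"omke gave a randomized FPT approximation scheme, whose proof yields a running time doubly exponential in $1/\eps$. We give deterministic schemes that allow clause weights and are polynomial in $1/\eps$ for every fixed $k$. For inputs of length $N$, we show the following.
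\begin{enumerate}
\item Given a $k$-expression, a $(1-\eps)$-approximation can be computed in time $\lceil 1/\eps\rceil^{k}\cdot\poly(N,1/\eps)$.
\item The exponent $k$ is optimal up to an additive constant, unless both CNF-SETH and the Primal Pathwidth SETH fail.
\item Without an expression, the times $f(k)\lceil 1/\eps\rceil^{3k/2}\poly(N,1/\eps)$ and $(1/\eps)^{O(k)}\poly(N)$ can be achieved, even if $k$ is only the rank-width.
\end{enumerate}
The last bound also holds for mim-width if a decomposition is supplied. Without one, there is still an FPT approximation scheme for mim-width and for $\beta$-hypertree width.
\end{abstract}

\section{Introduction}

In \MSAT\ we are given weighted clauses and look for an assignment that satisfies as much weight as possible. One way to cope with its hardness is to restrict the incidence graph of the formula, and another is to accept an approximate answer. For dense graph parameters such as clique-width, only the combination of the two gives fixed-parameter tractability. In this paper we determine how the cost of this combination depends on the accuracy.

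\paragraph{Exact algorithms.}
Satisfiability is W[1]-hard parameterized by incidence clique-width~\cite{OPS13}, and even by modular treewidth~\cite{PSS13} or neighborhood diversity~\cite{DKLMM}. It is solvable in polynomial time for each fixed clique-width~\cite{SS13}. S{\ae}ther, Telle, and Vatshelle~\cite{STV14} solve weighted \MSAT\ with $m$ clauses in time $m^{3k}\poly(N)$, where $N$ is the input length, given a decomposition of mim-width $k$. Mim-width is never larger than clique-width and can be much smaller.

\paragraph{Approximation.}
Dell, Kim, Lampis, Mitsou, and M\"omke~\cite{DKLMM} proved that unweighted \MSAT\ has a randomized FPT approximation scheme for incidence clique-width $k$: in time $f(k,\eps)\poly(N)$ it finds an assignment of expected value at least $(1-\eps)\OPT$. They locate a gap in the distribution of clause lengths and run a treewidth algorithm on the clauses below the gap. The position of the gap is only bounded exponentially in $1/\eps$, so the resulting bound on $f$ is doubly exponential in $1/\eps$. We know of no later improvement of this theorem.

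Related schemes treat different problems. Lampis~\cite{Lam14} approximates graph problems such as Max Cut on bounded clique-width. DeHaan and Lee~\cite{DL26} approximate Boolean Max-2-CSP when the constraint graph, rather than the incidence graph, has bounded rank-width.

\paragraph{Results.}
Our main result is a deterministic scheme for weighted \MSAT\ that runs in time $\lceil1/\eps\rceil^k\poly(N,1/\eps)$ on a given $k$-expression (Theorem~\ref{thm:cw}). With $\eps=1/(m+1)$ it solves the unweighted problem exactly in time $(m+1)^k\poly(N)$. We also prove that the exponent $k$ is optimal up to an additive constant (Theorem~\ref{thm:lower}). The lower bound holds if either CNF-SETH~\cite{CDL16} or the Primal Pathwidth SETH~\cite{Lam25} is true. It does not use the Exponential Time Hypothesis, which was recently refuted; CNF-SETH, which concerns clauses of unbounded length, remains open~\cite{MIT26}.

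The theorem of Dell et al.\ does not require an expression as input, so we remove this assumption too. Kwon's FPT $2$-approximation of clique-width~\cite{Kwon26}, combined with Theorem~\ref{thm:cw}, would give the exponent $2k$. We obtain $3k/2$, for the smaller parameter rank-width, and we obtain the optimal exponent $k$ for the linear versions of both parameters. A second algorithm has a larger constant in the exponent but no further dependence on $k$, and it extends to mim-width. Table~\ref{tab} collects the bounds.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline
Parameter $k$ & Decomposition & Time, up to $\poly(N,1/\eps)$ & Theorem\\
\hline
clique-width & given & $\lceil1/\eps\rceil^{k}$ \ (tight) & \ref{thm:cw}\\
linear clique-width or rank-width & not given & $f(k)\lceil1/\eps\rceil^{k}$ \ (tight) & \ref{thm:rw}\\
clique-width or rank-width & not given & $f(k)\lceil1/\eps\rceil^{3k/2}$ & \ref{thm:rw}\\
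clique-width or rank-width & not given & $(1/\eps)^{O(k)}$ & \ref{thm:mim}\\
mim-width & given & $(1/\eps)^{O(k)}$ & \ref{thm:mim}\\
mim-width or $\beta$-hypertree width & not given & $2^{O(k\eps^{-1}\log\eps^{-1})}$ & \ref{thm:beta}\\
\hline
\end{tabular}
\caption{Deterministic approximation schemes for weighted \MSAT. ``Tight'' refers to the exponent of $1/\eps$, up to an additive constant, in the sense of Theorem~\ref{thm:lower}.}
\label{tab}
\end{table}

Three questions stay open. For general clique-width without an expression, we do not close the gap between the exponents $k$ and $3k/2$. For mim-width without a decomposition, our dependence on $1/\eps$ is exponential. Finally, the lower bound concerns $\eps\to0$ and does not determine the best base for a fixed $\eps$.

\section{Preliminaries}

\paragraph{Formulas.}
A formula $\phi$ has $n$ variables and $m\ge1$ clauses. Each clause $C$ is a nonempty set of literals on distinct variables $\var(C)$ and has a positive integer weight $w(C)$, written in binary. Let $W$ be the total weight. For a nonnegative weight function $u$ and an assignment $\tau$, let $\sat_u(\tau)$ and $\unsat_u(\tau)$ be the weights of the satisfied and the falsified clauses, and let $\OPT_u=\max_\tau\sat_u(\tau)$. We call $\tau$ \emph{$(1-\eps)$-approximate} if $\sat_w(\tau)\ge(1-\eps)\OPT_w$. A random assignment shows that $\OPT_w\ge W/2$. The input length $N$ includes any expression or decomposition that is supplied.

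We view partial assignments as sets of variable--value pairs. A union of partial assignments is \emph{consistent} if it is again a partial assignment. We write $f_C$ for the unique assignment of $\var(C)$ that falsifies $C$. Thus $\tau$ falsifies $C$ if and only if $f_C\subseteq\tau$.

\paragraph{Graphs and widths.}
The \emph{incidence graph} joins each clause to its variables. The \emph{primal graph} joins two variables if they share a clause. Clique-width, rank-width and mim-width always refer to the incidence graph.

A \emph{$k$-expression} builds a graph with vertex labels from $\{1,\dots,k\}$. Its operations create a vertex, take a disjoint union, rename a label, or \emph{join} two distinct labels by adding all edges between them. It is \emph{linear} if one operand of every union is a single vertex. The (linear) \emph{clique-width} is the least $k$ for which a (linear) $k$-expression exists.

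A \emph{branch decomposition} is a tree whose leaves are the vertices of the graph and whose inner nodes have degree three. It is \emph{linear} if every inner node is adjacent to a leaf. Each tree edge defines a cut of the graph. The \emph{rank-width} of the decomposition is the largest $\mathrm{GF}(2)$-rank of the adjacency matrix across such a cut. Its \emph{mim-width} is the largest size of an induced matching in the bipartite graph formed by the edges across such a cut. The widths of a graph are the minima over its decompositions.

An induced matching is an identity submatrix, so mim-width is at most rank-width. Rank-width is at most clique-width~\cite{OS06}, and the same argument applies to the linear versions. We use the following known algorithms.

\begin{theorem}\label{thm:known}
Let $G$ be a graph on $\nu$ vertices.
\begin{enumerate}
\item[(a)] If $G$ has rank-width $k$, then a branch decomposition of rank-width $k$ can be found in time $f(k)\poly(\nu)$ for a computable $f$ \textup{\cite{HO08}}. The same holds for linear rank-width and linear decompositions \textup{\cite{JKO17}}.
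\item[(b)] If $G$ has rank-width $k$, then a branch decomposition of rank-width at most $3k+1$ can be found in time $2^{O(k)}\poly(\nu)$ \textup{\cite{OS06}}.
\item[(c)] If $G$ has treewidth $t$, then a tree decomposition of width at most $2t+1$ can be found in time $2^{O(t)}\nu$ \textup{\cite{Kor21}}.
\end{enumerate}
\end{theorem}

\section{MAX-CNF-SAT and Clique-width}

The exact algorithms of~\cite{PSS13,SS13,STV14} record, for a set $X$ of variables that share a label, which of the clauses containing $X$ are not yet satisfied. This needs one state for each sign pattern that these clauses have on $X$, and there can be $m$ patterns.

Our observation is that many patterns make the instance easier to approximate. If $K$ clauses have different patterns on $X$, then \emph{every} assignment satisfies at least $K-1$ of them. We can therefore set them aside, in the manner of the local ratio technique of Bar-Yehuda and Even~\cite{BE85}. When no such family is left, each label has at most $K$ states. Section~\ref{sec:alg} turns this into an algorithm, and Section~\ref{sec:lower} proves the matching lower bound.

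\subsection{Approximation algorithm for a given expression}\label{sec:alg}

\begin{theorem}\label{thm:cw}
There is a deterministic algorithm that, given $\eps\in(0,1)$, a weighted CNF formula, and a $k$-expression of its incidence graph, finds a $(1-\eps)$-approximate assignment in time $\lceil1/\eps\rceil^{k}\cdot\poly(N,1/\eps)$.
\end{theorem}

For a weight function $u$ and a set $X$ of variables, the \emph{patterns} on $X$ are the elements of
\[
\cP_u(X)=\{\,f_C|_X : u(C)>0,\ X\subseteq\var(C)\,\}.
\]
The restriction of a pattern on $X$ to a subset $X'$ is a pattern on $X'$.

\begin{lemma}\label{lem:ratio}
Given a weighted formula, a family $\cX$ of sets of variables, and an integer $K\ge2$, one can compute in polynomial time weights $u(C)\in\{0,\dots,mK\}$ such that
\begin{enumerate}
\item[(i)] $|\cP_u(X)|\le K-1$ for all $X\in\cX$, and
\item[(ii)] every assignment that is optimal for $u$ is $(1-1/K)$-approximate for $w$.
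\end{enumerate}
\end{lemma}

\begin{proof}
Start with $w'=w$. While some $X\in\cX$ has $|\cP_{w'}(X)|\ge K$, choose $K$ clauses of positive weight that have different patterns on $X$. Subtract the smallest of their $K$ weights from each of them. Every round reduces some weight to zero, so there are at most $m$ rounds.

Let $d=w-w'$ at the end, and let $D$ be the total of $d$. An assignment falsifies at most one of the $K$ clauses chosen in any one round. Hence
\begin{equation}\label{eq:d}
\sat_d(\tau)\ge(1-1/K)D\qquad\text{for every assignment }\tau .
\end{equation}

If $w'=0$, put $u=0$. Otherwise let $a=\max_C w'(C)$ and $u(C)=\lfloor w'(C)\,mK/a\rfloor$. Clauses with $w'(C)=0$ get $u(C)=0$, so (i) holds. Let $\tau$ be optimal for $u$. Rounding loses less than $a/(mK)$ per clause on the scale of $w'$, and $\OPT_{w'}\ge a$. Therefore
\[
\sat_{w'}(\tau)\ge\OPT_{w'}-a/K\ge(1-1/K)\OPT_{w'}.
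\]
The inequality between the outer terms also holds if $w'=0$. Adding~\eqref{eq:d} gives
$\sat_w(\tau)\ge(1-1/K)(\OPT_{w'}+D)\ge(1-1/K)\OPT_w$.
\end{proof}

It remains to solve the reweighted instance exactly, at a cost of $K$ per label. We count assignments instead of optimizing over them, because this allows a choice of tables in which a union is a pointwise product. Such changes of basis are a familiar tool on clique-width~\cite{BLRV10}.

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Let $K=\lceil1/\eps\rceil$. For a node $v$ of the expression, let $G_v$ be the labeled graph built at $v$, and let $V_v^i$ be its vertices with label $i$. If $V_v^i\ne\emptyset$, let $F_v^i$ be the set of vertices that are joined to $V_v^i$ by operations strictly above $v$.

Call $i$ \emph{active} at $v$ if both sets are nonempty. The vertices of an active label have a common neighbor in the incidence graph, so they are all variables or all clauses. Put $S_v^i=V_v^i$ for a \emph{variable label} and $S_v^i=F_v^i$ for a \emph{clause label}. In both cases $S_v^i$ is a set of variables. Apply Lemma~\ref{lem:ratio} to the family of all these sets, and write $\cP$ for $\cP_u$. We will find an optimal assignment for $u$.

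\emph{The tables.} An \emph{index} at $v$ is a tuple $p$ with an entry $p_i\in\cP(S_v^i)\cup\{\bot\}$ for each active label $i$. There are at most $K^k$ indices. Let $\tau$ assign the variables of $G_v$.
\begin{itemize}
\item We say that $\tau$ \emph{respects} $p$ if $p_i\subseteq\tau$ for each variable label $i$ with $p_i\ne\bot$.
\item A clause $C$ of $G_v$ \emph{fails} under $(\tau,p)$ if $\tau$ agrees with $f_C$ on all neighbors of $C$ in $G_v$ and, in case $C$ has an active label $j$, also $p_j=f_C|_{S_v^j}$.
\end{itemize}
So $\bot$ means ``no restriction'' for a variable label and ``satisfied later'' for a clause label. With an indeterminate $z$, define
\[
T_v[p]=\sum_{\tau\text{ respects }p} z^{\,u(\{C\,:\,C\text{ fails under }(\tau,p)\})}.
\]
No label is active at the root, so the only entry there is $\sum_\tau z^{\unsat_u(\tau)}$. The tables at the leaves are computed from the definition.

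\emph{Unions and renamings.} Each active label $i$ of a child $c$ becomes part of an active label $i'$ of $v$, and all vertices with active labels at $v$ arise in this way. We have $S_c^i\subseteq S_v^{i'}$ for variable labels and $S_c^i=S_v^{i'}$ for clause labels. An index $p$ at $v$ thus induces an index $p^c$ at $c$, whose entry $p^c_i$ is the restriction of $p_{i'}$ to $S_c^i$. Here $\bot$ restricts to $\bot$. No edges are added, so $T_v[p]=\prod_c T_c[p^c]$, where the product is over the one or two children of $v$.

\emph{Joins.} Let $v$ join labels $i$ and $j$ of its child $c$. If one of them is empty, nothing changes. Otherwise both are active at $c$, and we may assume that $i$ is a variable label and $j$ is a clause label. Put $X=S_c^i$ and $Y=F_v^j$, so that $S_c^j=X\cup Y$.

Fix an index $p$ at $v$. If $i$ is inactive at $v$, put $p_i=\bot$. If $j$ is inactive at $v$, let $p_j$ be the empty assignment. For $s\in\cP(X)$, define $s^+=s\cup p_j$ if $p_j\neq\bot$ and this union belongs to $\cP(X\cup Y)$, and $s^+=\bot$ otherwise. Write $T_c[a,b]$ for the entry whose index has $a$ and $b$ in positions $i$ and $j$ and agrees with $p$ elsewhere.

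Only clauses with label $j$ are affected by the join. Let $C$ be such a clause with $u(C)>0$. Then $f_C|_X\in\cP(X)$ and $f_C|_{X\cup Y}\in\cP(X\cup Y)$. If $\tau|_X=s\in\cP(X)$, then $C$ fails at $v$ exactly if it fails at $c$ with $s^+$ in position $j$. If $\tau|_X\notin\cP(X)$, then $C$ does not fail at $v$, just as it does not fail at $c$ with $\bot$ in position $j$. Consequently
\[
T_v[p]=
\begin{cases}
T_c[s,s^+] & \text{if } p_i=s\ne\bot,\\[3pt]
T_c[\bot,\bot]+\displaystyle\sum_{s\in\cP(X)}\bigl(T_c[s,s^+]-T_c[s,\bot]\bigr) & \text{if } p_i=\bot .
\end{cases}
\]

\emph{Running time.} Each entry takes $O(K)$ operations on polynomials of degree at most $m^2K$ with coefficients of $O(n)$ bits. The lowest exponent at the root is $\min_\tau\unsat_u(\tau)$. Restricting all sums to assignments with prescribed values on some variables changes only the leaf tables. Hence $n$ further runs, fixing one variable at a time, produce an optimal assignment for $u$. By Lemma~\ref{lem:ratio} it is $(1-\eps)$-approximate for $w$.
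\end{proof}

Since~\eqref{eq:d} holds for every assignment, the theorem remains true if exactly $b$ variables must be set to true, for any $b$ with $0<b<n$ given in the input. Every clause can still be satisfied by some feasible assignment, which is all that the rounding needs, and a second indeterminate counts the true variables.

\subsection{Hardness of improving the exponent}\label{sec:lower}

CNF-SETH~\cite{CDL16} states that there is no $\gamma>0$ for which satisfiability of CNF formulas $F$ on $n$ variables can be decided in time $(2-\gamma)^n|F|^{O(1)}$. The Primal Pathwidth SETH~\cite{Lam25} excludes time $(2-\gamma)^p|F|^{O(1)}$ for $3$-CNF formulas given with a primal path decomposition of width $p$. The conclusion of the next theorem contradicts both; for the first, use a single bag.

\begin{theorem}\label{thm:lower}
Let $k$ be an integer, and let $t\ge0$ and $c\ge1$ satisfy $t+c<k-5$. Suppose that some algorithm, given $\eps$ and an unweighted formula with a linear $k$-expression, finds a $(1-\eps)$-approximate assignment in time $O((1/\eps)^tN^c)$. Then, for some $\gamma>0$, satisfiability of arbitrary CNF formulas $F$, given with a primal path decomposition of width $p$, can be decided in time $(2-\gamma)^p|F|^{O(1)}$.
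\end{theorem}

In particular, either hypothesis rules out time $f(k)(1/\eps)^{(1-\gamma)k}N^{O(1)}$ for every $\gamma>0$ and every function $f$. The proof groups variables into blocks as in~\cite{PW10}, and it forbids assignments of a block one at a time as in the W[1]-hardness proof of~\cite{DKLMM}.

\begin{proof}
Put $g=k-5$ and $b=\lceil(p+1)/g\rceil$. Take $g$ blocks of $b$ registers each, and walk along the path decomposition. When a variable first appears, \emph{load} it into a register that holds no variable of the current bag. \emph{Check} each clause of $F$ at some moment when all its variables are in registers.

We record this process in a formula $F'$. A \emph{version} of a block is a set of $b$ fresh variables, one for each register. Every block starts with one version. A load creates a new version of the block concerned, and adds binary clauses stating that its other $b-1$ registers keep their values. The old version then expires. A check adds the clause, written on the current versions.

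All copies of a variable of $F$ are forced to be equal, so $F'$ is satisfiable if and only if $F$ is. At most $g+1$ versions are in use at any time.

Next we replace each clause $C$ of $F'$ by a gadget. For each version $Z$ that meets $\var(C)$, introduce a variable $y_{C,Z}$. Add the clause $E_C=\bigvee_Z y_{C,Z}$. For each assignment $a$ of $Z$ that makes no literal of $C$ true, add the clause
\[
D_{C,Z,a}=\neg y_{C,Z}\vee(Z\ne a),
\]
where $Z\ne a$ is the disjunction of the $b$ literals on $Z$ that are false under $a$. These clauses allow $y_{C,Z}$ to be true exactly when $Z$ satisfies a literal of $C$. The resulting formula $\phi$ is therefore satisfiable if and only if $F$ is.

We build the incidence graph of $\phi$ in the order of the process. Each version in use has its own label, and there are four more labels $\mathsf e,\mathsf y,\mathsf d,\mathsf x$. For a clause $C$, create $E_C$ with label $\mathsf e$. For each of its versions $Z$ in turn, create $y_{C,Z}$ with label $\mathsf y$ and the clauses $D_{C,Z,a}$ with label $\mathsf d$. Join $\mathsf y$ to $\mathsf e$ and to $\mathsf d$, join $\mathsf d$ to the label of $Z$, and rename $\mathsf y$ and $\mathsf d$ to $\mathsf x$. After the last version, rename $\mathsf e$ to $\mathsf x$. The label of an expiring version is also renamed to $\mathsf x$. This is a linear expression with $g+5=k$ labels.

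The number $M$ of clauses of $\phi$, the length of the instance, and the construction time are all at most $2^b|F|^{O(1)}$. With $\eps=1/(M+1)$, a $(1-\eps)$-approximate assignment of a satisfiable $\phi$ satisfies all clauses. So we decide $F$ in time
$2^{b(t+c)}|F|^{O(1)}=2^{p(t+c)/g}|F|^{O(1)}$,
and $(t+c)/g<1$.
\end{proof}

\section{From Clique-width to Rank-width and Mim-width}

We now work on branch decompositions, which Theorem~\ref{thm:known} lets us compute. In Section~\ref{sec:rw} we reuse Lemma~\ref{lem:ratio} and combine two dual recurrences to reach the exponent $3k/2$. For mim-width, few patterns per set are no longer enough, because a cut can have many distinct neighborhoods. In Section~\ref{sec:mim} we therefore let the dynamic program forget variables that matter to only a small fraction of their clauses. Section~\ref{sec:beta} treats the case in which no decomposition is available.

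We first fix some notation. In each algorithm there is a weight function $u$, and clauses with $u(C)=0$ are ignored. We treat their leaves as isolated vertices, which increases no width. We may assume $k\ge1$.

Every tree edge has two directions, $e$ and $\bar e$. Let $A_e$ be the set of leaves behind $e$, and let $B_e=A_{\bar e}$ be the set of leaves ahead of it. If $e$ starts at an inner node, then $e_1$ and $e_2$ denote the other two edges at that node, directed towards it. Thus $A_e=A_{e_1}\cup A_{e_2}$. Tables are computed in order of increasing $|A_e|$.

The \emph{trace} $C_e$ of a clause $C\in B_e$ is the restriction of $f_C$ to the variables in $A_e$. Let $\mu_e$ be the size of a largest induced matching between the variables in $A_e$ and the clauses in $B_e$. The graph across the cut is the disjoint union of the two graphs that define $\mu_e$ and $\mu_{\bar e}$. Hence $\mu_e+\mu_{\bar e}\le k$ if the decomposition has mim-width or rank-width at most $k$. The following observation is from~\cite{STV14}.

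\begin{lemma}\label{lem:cover}
Every set of clauses in $B_e$ has a subset of size at most $\mu_e$ whose traces together involve the same variables.
\end{lemma}

\begin{proof}
In a minimal such subset, each clause has a variable in $A_e$ that lies in no other clause of the subset. These pairs form an induced matching.
\end{proof}

\subsection{Approximation algorithm parameterized by rank-width}\label{sec:rw}

\begin{theorem}\label{thm:rw}
There is a deterministic algorithm that, given $\eps\in(0,1)$ and a weighted CNF formula of rank-width $k$, finds a $(1-\eps)$-approximate assignment in time $f(k)\lceil1/\eps\rceil^{3k/2}\poly(N,1/\eps)$, for a computable $f$. For linear rank-width $k$, the exponent $3k/2$ can be replaced by $k$.
\end{theorem}

\begin{proof}
Compute an optimal decomposition by Theorem~\ref{thm:known}(a). Let $K=\lceil1/\eps\rceil$, and apply Lemma~\ref{lem:ratio} to all sets $\var(C)\cap A_e$ with $C\in B_e$. As before, it suffices to compute $\sum_\tau z^{\unsat_u(\tau)}$, possibly with some variables fixed.

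Let $\cM_e$ be the set of consistent unions of traces $C_e$, including the empty union. A binary matrix of rank at most $k$ has at most $2^k$ distinct rows, so the traces have at most $2^k$ distinct domains. Each domain carries at most $K-1$ traces. By Lemma~\ref{lem:cover}, every member of $\cM_e$ is a union of at most $\mu_e$ traces. Hence
\[
|\cM_e|\le h^{\mu_e},\qquad\text{where } h=2^kK.
\]
The set $\cM_e$ can be listed by adding one trace at a time. A member of $\cM_e$ contains at most one trace per domain, so it contains at most $(2^k+1)^k$ members of $\cM_e$.

For a partial assignment $\sigma$, let $\rd{\sigma}{e}\in\cM_e$ be the union of the traces $C_e$ contained in $\sigma$. A member of $\cM_e$ is contained in $\sigma$ if and only if it is contained in $\rd{\sigma}{e}$.

\emph{Two tables.} Let $s,p\in\cM_e$ and $q,r\in\cM_{\bar e}$, and let $\tau$ range over the assignments of the variables in $A_e$. Define
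\[
P_e[s,q]=\sum_{\tau:\ \rd{\tau}{e}=s} z^{\,u(\{C\in A_e\,:\,f_C\subseteq\tau\cup q\})},
\qquad
D_e[p,r]=\sum_{\tau\supseteq p}\ \sum_{U}\ \prod_{C\in U}\bigl(z^{u(C)}-1\bigr).
\]
Here $U$ ranges over the sets of clauses in $A_e$ such that $\bigcup_{C\in U}C_{\bar e}=r$ and $f_C\subseteq\tau\cup r$ for all $C\in U$. The polynomial we want equals $\sum_{s,q}P_e[s,q]\,P_{\bar e}[q,s]$, for any edge $e$. If $A_e$ is a single leaf, both tables are computed directly.

For any set $F$ of clauses we have $z^{u(F)}=\sum_{U\subseteq F}\prod_{C\in U}(z^{u(C)}-1)$. Grouping the sets $U$ by the union of their traces gives
\[
\sum_{s\supseteq p}P_e[s,q]=\sum_{r\subseteq q}D_e[p,r]
\qquad\text{for all } p\in\cM_e,\ q\in\cM_{\bar e}.
\]
Both sides are triangular transformations with ones on the diagonal. By the bound on the number of members contained in a given one, either table yields the other in $2^{O(k^2)}h^k$ operations.

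\emph{First recurrence} (this is the recurrence of~\cite{STV14}). For each $(s_1,s_2,q)\in\cM_{e_1}\times\cM_{e_2}\times\cM_{\bar e}$,
\begin{equation}\label{eq:primal}
\text{add}\quad P_{e_1}\bigl[s_1,\rd{s_2\cup q}{\bar e_1}\bigr]\cdot P_{e_2}\bigl[s_2,\rd{s_1\cup q}{\bar e_2}\bigr]
\quad\text{to}\quad P_e\bigl[\rd{s_1\cup s_2}{e},q\bigr].
\end{equation}
To verify it, split $\tau$ into $\tau_1\cup\tau_2$ and put $s_i=\rd{\tau_i}{e_i}$. For a clause $C$ outside $A_{e_i}$, we have $C_{e_i}\subseteq\tau_i$ if and only if $C_{e_i}\subseteq s_i$. Thus $\rd{\tau}{e}=\rd{s_1\cup s_2}{e}$. Likewise, a clause $C\in A_{e_1}$ has $f_C\subseteq\tau\cup q$ if and only if $f_C\subseteq\tau_1\cup\rd{s_2\cup q}{\bar e_1}$. The case of $A_{e_2}$ is symmetric.

\emph{Second recurrence.} For each $(r_1,r_2,p)\in\cM_{\bar e_1}\times\cM_{\bar e_2}\times\cM_e$ whose union is consistent, put
\[
p_1=(p\cup r_2)|_{A_{e_1}},\qquad p_2=(p\cup r_1)|_{A_{e_2}},\qquad r=(r_1\cup r_2)|_{B_e}.
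\]
These are consistent unions of traces, so $p_i\in\cM_{e_i}$ and $r\in\cM_{\bar e}$. Add $D_{e_1}[p_1,r_1]\cdot D_{e_2}[p_2,r_2]$ to $D_e[p,r]$.

To verify this, split a pair $(\tau,U)$ counted by $D_e[p,r]$ into $(\tau_1,U_1)$ and $(\tau_2,U_2)$, and put $r_i=\bigcup_{C\in U_i}C_{\bar e_i}$. Then $r_1$, $r_2$ and $p$ are all contained in $\tau\cup r$. So their union is consistent, and $(\tau_i,U_i)$ is counted by $D_{e_i}[p_i,r_i]$. Conversely, take two pairs counted by these entries. Then $p\subseteq\tau_1\cup\tau_2$, $r_1\subseteq\tau_2\cup r$, and $r_2\subseteq\tau_1\cup r$. Hence their union is counted by $D_e[p,r]$, and we have a bijection that multiplies the summands.

\emph{Running time.} The first recurrence has at most $h^{\mu_{e_1}+\mu_{e_2}+\mu_{\bar e}}$ steps, and the second has at most $h^{\mu_{\bar e_1}+\mu_{\bar e_2}+\mu_e}$. The two exponents sum to at most $3k$. For each $e$ we run the shorter recurrence, in at most $h^{3k/2}$ steps, and then compute the other table.

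In a linear decomposition, one of the three cuts at a node has rank at most $1$. The exponents then sum to at most $2k+1$, so the smaller one is at most $k$.
\end{proof}

\subsection{Approximation algorithm parameterized by mim-width}\label{sec:mim}

\begin{theorem}\label{thm:mim}
There is a deterministic algorithm that, given $\eps\in(0,1/2]$, a weighted CNF formula, and a branch decomposition of mim-width $k\geq1$, finds a $(1-\eps)$-approximate assignment in time $(1/\eps)^{O(k)}\poly(N)$. For formulas of rank-width or clique-width $k$, the same bound holds without a given decomposition.
\end{theorem}

Fix
\[
\eta=\eps/4,\qquad L=\lceil\eta^{-1}\ln\eta^{-1}\rceil,\qquad \delta=\eta/L .
\]
For the rest of the paper, let $u(C)=w(C)$ if $|C|\le L$, and $u(C)=0$ otherwise. The long clauses are recovered by a random perturbation, a device known from semidefinite rounding~\cite{AE98}.

\begin{lemma}\label{lem:noise}
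From any assignment $\tau$, one can compute in polynomial time an assignment $\tau'$ with $\unsat_w(\tau')\le\unsat_u(\tau)+\eta W$.
\end{lemma}

\begin{proof}
Flip each variable independently with probability $\eta$. A clause satisfied by $\tau$ becomes false with probability at most $\eta$. Every literal is true with probability at least $\eta$, so a clause longer than $L$ is false with probability at most $(1-\eta)^L\le\eta$. The remaining clauses have total weight $\unsat_u(\tau)$. So the bound holds in expectation, and the method of conditional expectations finds $\tau'$.
\end{proof}

For a variable $x\in A_e$, let $u_e(x)$ be the total $u$-weight of the clauses in $B_e$ that contain $x$. Let $\partial_e$ be the set of such variables with $u_e(x)>0$. Lemma~\ref{lem:cover} gives $|\partial_e|\le kL$.

A clause $C\in B_e$ is \emph{open} under a partial assignment $\sigma$ if $C_e\subseteq\sigma$. We call $\sigma$ a \emph{core} at $e$ if its domain is a subset of $\partial_e$, and every variable $x$ in its domain lies in open clauses of total weight at least $\delta\,u_e(x)$.

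For an arbitrary $\sigma$, we obtain a core $\core_e(\sigma)\subseteq\sigma$ as follows. First restrict $\sigma$ to $\partial_e$. Then, as long as some variable violates the condition, \emph{peel} the first such variable by removing it from the domain.

There can be up to $3^{kL}$ partial assignments of $\partial_e$, but few of them are cores. The proof is a sampling argument in the spirit of packing bounds for set systems~\cite{Hau95}.

\begin{lemma}\label{lem:count}
Let $R=\lceil\delta^{-1}\ln(2L)\rceil$. There are at most $Q=2(15L^2R)^k$ cores at each edge $e$.
\end{lemma}

\begin{proof}
For each $x\in\partial_e$, independently draw $R$ clauses of $B_e$ that contain $x$, with probabilities proportional to their weights. This gives at most $kLR$ samples.

Fix a core $\sigma$. A variable $x$ in its domain is \emph{missed} if none of the samples drawn for $x$ is open under $\sigma$. This has probability at most $(1-\delta)^R\le1/(2L)$, so at most $k/2$ variables are missed in expectation. By Markov's inequality, at most $k$ are missed with probability at least $1/2$. Hence there is an outcome of the sampling for which at least half of all cores have at most $k$ missed variables.

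Fix this outcome and such a core $\sigma$. The traces of the open samples are contained in $\sigma$ and cover all variables of its domain that are not missed. By Lemma~\ref{lem:cover}, at most $k$ of these traces suffice. So $\sigma$ is the union of at most $k$ traces of samples and at most $k$ variable--value pairs. Since $\sum_{i\le k}\binom{ak}{i}\le(\mathrm{e}a)^k$ for integers $a\ge1$, there are at most $(\mathrm{e}LR)^k(2\mathrm{e}L)^k\le Q/2$ such unions.
\end{proof}

An assignment $\tau$ determines a \emph{message} $m_e\subseteq\tau$ on every directed edge:
\[
m_e=\begin{cases}
\core_e(\tau|_{A_e})&\text{if $A_e$ is a single leaf},\\
\core_e(m_{e_1}\cup m_{e_2})&\text{otherwise.}
\end{cases}
\]
A clause is \emph{detected} if it is open under the message that enters its leaf. Let $\dtc(\tau)$ be the $u$-weight of the detected clauses. Although variables are peeled at every edge, the error does not grow with the size of the tree.

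\begin{lemma}\label{lem:loss}
Every assignment $\tau$ satisfies $\unsat_u(\tau)-\eta W\le\dtc(\tau)\le\unsat_u(\tau)$.
\end{lemma}

\begin{proof}
At the edge entering its leaf, the trace of $C$ is all of $f_C$. Since messages are contained in $\tau$, every detected clause is falsified.

Now let $C$ be falsified but not detected. Among the edges $e$ such that $C\in B_e$ and $C$ is not open under $m_e$, choose one with $A_e$ minimal. Then $C$ is open under the partial assignment from which $m_e$ is computed. If $A_e$ is a leaf, this is because $\tau$ falsifies $C$. Otherwise it follows from minimality and $C_e=C_{e_1}\cup C_{e_2}$. The domain of $C_e$ lies in $\partial_e$, so $C$ stopped being open when one of its variables $x$ was peeled at $e$. Charge $C$ to the pair $(x,e)$.

All clauses charged to $(x,e)$ contain $x$ and were open just before $x$ was peeled. So their total weight is less than $\delta\,u_e(x)$.

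Fix $x$. Every edge $e$ at which $x$ is peeled points away from $x$, and $x$ is absent from all messages beyond $e$. The sets $B_e$ of these edges are therefore pairwise disjoint. Thus their values $u_e(x)$ sum to at most the weight of all clauses containing $x$. Summing over $x$, the total charge is at most $\delta\sum_C|C|\,u(C)\le\delta LW=\eta W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mim}]
Let $M_e$ be the set of messages that occur on $e$ for some assignment. The message $m_e$ depends only on the variables in $A_e$. So for an edge that starts at an inner node,
\[
M_e=\{\core_e(s_1\cup s_2):s_1\in M_{e_1},\ s_2\in M_{e_2}\}.
\]
By Lemma~\ref{lem:count}, $|M_e|\le Q$, and all these sets can be computed in time $Q^2\poly(N,1/\eps)$.

Whether a clause in $A_e$ is detected depends only on $\tau|_{A_e}$ and $m_{\bar e}$. For $s\in M_e$ and $q\in M_{\bar e}$, let $\Delta_e[s,q]$ be the minimum detected weight in $A_e$, taken over the assignments of the variables in $A_e$ with $m_e=s$, when $m_{\bar e}=q$. At leaves it is computed directly. Elsewhere, the definition of the messages gives the following analogue of~\eqref{eq:primal}:
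\[
\Delta_e[s,q]=\min_{\substack{s_1\in M_{e_1},\ s_2\in M_{e_2}\\ \core_e(s_1\cup s_2)=s}}
\Bigl(\Delta_{e_1}\bigl[s_1,\core_{\bar e_1}(s_2\cup q)\bigr]+\Delta_{e_2}\bigl[s_2,\core_{\bar e_2}(s_1\cup q)\bigr]\Bigr).
\]
One pass over the at most $Q^3$ triples $(s_1,s_2,q)$ fills the table. For any edge $e$, the minimum of $\dtc$ equals $\min_{s,q}(\Delta_e[s,q]+\Delta_{\bar e}[q,s])$. Backtracking gives a minimizer $\tau$.

Apply Lemma~\ref{lem:noise} to $\tau$, and let $\tau^*$ be optimal for $w$. By Lemma~\ref{lem:loss},
\[
\unsat_w(\tau')\le\dtc(\tau)+2\eta W\le\dtc(\tau^*)+2\eta W\le\unsat_w(\tau^*)+2\eta W .
\]
Since $2\eta W\le4\eta\,\OPT_w=\eps\,\OPT_w$, the assignment $\tau'$ is $(1-\eps)$-approximate. Both $L$ and $R$ are polynomial in $1/\eps$, so $Q=(1/\eps)^{O(k)}$.

For rank-width or clique-width $k$, Theorem~\ref{thm:known}(b) supplies a decomposition of mim-width at most $3k+1$ in time $2^{O(k)}\poly(N)$.
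\end{proof}

\subsection{Approximation algorithm without a decomposition}\label{sec:beta}

The \emph{$\beta$-hypertree width}~\cite{GP04} of a formula is the largest hypertree width of any subset of its clauses; see~\cite{CRZ19} for its relation to mim-width. We use only one consequence of the definition. If this width is $k$, then every subset of the clauses has a primal tree decomposition in which each bag is covered by at most $k$ clauses of the subset. The next result follows Dell et al.~\cite{DKLMM} in reducing to treewidth, with Lemma~\ref{lem:noise} replacing their gap argument.

\begin{theorem}\label{thm:beta}
There is a deterministic algorithm that, given only $\eps\in(0,1/2]$ and a weighted CNF formula of mim-width or $\beta$-hypertree width $k$, finds a $(1-\eps)$-approximate assignment in time $2^{O(k\eps^{-1}\log\eps^{-1})}\poly(N)$.
\end{theorem}

\begin{proof}
We claim that the clauses of length at most $L$ have primal treewidth less than $3kL$. For $\beta$-hypertree width, this follows from the property just stated.

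For mim-width, take an optimal branch decomposition, which is needed only in the analysis. Put each variable into the bags on the paths from its leaf to the leaves of its short clauses, and into the bag of its own leaf. This is a primal tree decomposition of the short clauses. A leaf bag has at most $L$ variables. The bag of an inner node is contained in the union of the sets $\partial_e$ over its three incoming edges, so it has at most $3kL$ variables. This proves the claim.

By Theorem~\ref{thm:known}(c) and the standard dynamic program on primal tree decompositions, we find an optimal assignment $\tau$ for $u$ in time $2^{O(kL)}\poly(N)$. Lemma~\ref{lem:noise} then gives $\tau'$ with
\[
\unsat_w(\tau')\le\unsat_u(\tau)+\eta W\le(W-\OPT_w)+\eps\,\OPT_w .\qedhere
\]
\end{proof}

\end{document}
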